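\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

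\title[Exact Fourier-tail conditions for dilates]
{Exact Fourier-tail conditions for averages\\ of dilates, with and without lacunarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the Fourier tail of $f$ must decay to force the averages
$N^{-1}\sum_{j\le N}f(n_jx)$ to converge almost everywhere.  Let $\omega$ be
nonincreasing.  The bound $\norm{f-S_Nf}_2\ll\omega(N)$ suffices for all
lacunary sequences if and only if $\sum\omega(N)^2/(N\log N)<\infty$.  This
confirms the boundary proposed by Ho, whose counterexample is the case
$\omega(N)=(\log\log N)^{-1/2}$.

We then drop lacunarity.  The same bound suffices for all increasing integer
sequences if and only if
\[
 \sum_N\frac{\omega(N)^2}{N(\log N)^{1/3}(\log\log N)^{2/3}}<\infty,
\]
and the optimal monotone weight on the Fourier coefficients is
$(\log m/\log\log m)^{2/3}$.  Under the gap condition
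$n_{j+1}/n_j\ge1+cj^{-\beta}$, the first criterion is exact for $\beta<1$ and
the second for $\beta\ge1$.  Both extend to $L^p$, $1<p<\infty$, and neither
improves for bounded functions.  In each regime one fixed sequence carries all
the counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$, and let $S_Nf$ denote the part of the Fourier series of $f$ with
frequencies $|m|\le N$.  Given positive integers $n_1<n_2<\cdots$, put
\[
 A_Nf(x)=\frac1N\sum_{j\le N}f(n_jx).
\]
We study the strong law
\begin{equation}\label{eq:slln}
 A_Nf(x)\longrightarrow\int_\T f\qquad\text{for almost every }x.
\end{equation}
It holds for continuous $f$ by a theorem of Weyl \cite{Weyl}.  It can fail for
$f\in L^2(\T)$ even along a lacunary sequence, that is, one with
$\inf_jn_{j+1}/n_j>1$ \cite{Erdos1949}.  The problem is to find the least
smoothness that restores it.

For lacunary sequences, Kac, Salem and Zygmund \cite{KSZ} proved \eqref{eq:slln}
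when $\norm{f-S_Nf}_2$ decays like a suitable power of $\log N$.  Erd\H{o}s
\cite{Erdos1949} needed only $\norm{f-S_Nf}_2\ll(\log\log N)^{-c}$ with $c>1$,
and Matsuyama \cite{Matsuyama} lowered this to $c>1/2$.  Erd\H{o}s
\cite{Erdos1964} asked whether a power of $\log\log\log N$ would do.  Ho
\cite{Ho} recently showed that it would not, by giving a counterexample with
$c=1/2$.  He suggested that the true boundary for a general modulus $\omega$ is
the convergence of $\sum_r\omega(e^{e^r})^2$, and he asked what happens when the
ratios $n_{j+1}/n_j$ are bounded.

Without lacunarity, a sharp result is available for $n_j=j$.  There Marstrand
\cite{Marstrand} showed that \eqref{eq:slln} fails for some indicator functions,
Koksma \cite{Koksma} proved it when
$\sum_{m\ne0}|\widehat f(m)|^2\sum_{d\mid m}d^{-1}<\infty$, and Berkes and Weber
\cite{BW} proved that Koksma's weight is optimal.  For an arbitrary sequence, a
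simple orthogonality argument allows the weight $\log|m|$, and we are not aware
of an earlier improvement.  The survey \cite{ABT} gives further background.

We prove that Ho's proposed boundary is correct and that bounded ratios do not
move it.  We also find the exact boundary for arbitrary sequences, and the gap
exponent at which one boundary gives way to the other.

\subsection{Main results}

For $0\le\beta<\infty$, let $\cG_\beta$ be the class of sequences of positive
integers that satisfy, for some $c>0$,
\[
 n_{j+1}/n_j\ge1+cj^{-\beta}\qquad(j\ge1).
\]
Thus $\cG_0$ consists of the lacunary sequences.  Let $\cG_\infty$ be the class
of all strictly increasing sequences of positive integers.  A \emph{modulus} is
a nonincreasing sequence $\omega$ of positive numbers.

\begin{theorem}[Exact Fourier-tail criterion]\label{thm:main}
Let $0\le\beta\le\infty$ and $1<p<\infty$, and let $\omega$ be a modulus.  The
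following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The modulus satisfies
\begin{align}
 \sum_{N\ge16}\frac{\omega(N)^p}{N\log N}&<\infty
 &&\text{if }\beta<1,\label{eq:test1}\\
 \sum_{N\ge16}\frac{\omega(N)^p}{N(\log N)^{1/3}(\log\log N)^{2/3}}&<\infty
 &&\text{if }\beta\ge1.\label{eq:test2}
\end{align}
\item The strong law \eqref{eq:slln} holds for every $(n_j)\in\cG_\beta$ and
every $f\in L^p(\T)$ with $\norm{f-S_Nf}_p\ll\omega(N)$.
\item The strong law \eqref{eq:slln} holds for every $(n_j)\in\cG_\beta$ and
every bounded $f$ with $\norm{f-S_Nf}_p\ll\omega(N)$.
\end{enumerate}
\end{theorem}

For $p=2$, condition \eqref{eq:test1} is equivalent to the one proposed in
\cite{Ho}.  It shows, for example, that
\[
 \norm{f-S_Nf}_2\ll(\log\log N)^{-1/2}(\log\log\log N)^{-b}
\]
suffices for lacunary sequences exactly when $b>1/2$.  By \eqref{eq:test2},
\[
 \norm{f-S_Nf}_2\ll(\log N)^{-1/3}(\log\log N)^{-b}
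\]
suffices for arbitrary sequences exactly when $b>1/6$.

The negative half holds in a strong form, along sequences that do not depend on
$p$ or $\omega$.

\begin{theorem}[Two universal sequences]\label{thm:div}
Let $1<p<\infty$, let $\omega$ be a modulus, and let $0<\varepsilon<1/2$.  Suppose
that either
\begin{itemize}
\item \eqref{eq:test1} fails and $n_j=2^j3^{\lfloor\log_2j\rfloor}$, or
\item \eqref{eq:test2} fails and $(n_j)$ is the sequence of
Section~\ref{sec:general}, which satisfies $n_{j+1}/n_j\ge1+1/(48j)$.
\end{itemize}
Then there exist:
\begin{enumerate}[label=(\alph*)]
\item a real mean-zero $f\in\bigcap_{1\le q<\infty}L^q(\T)$ with
$\norm{f-S_Nf}_p\ll\omega(N)$ and $\limsup_NA_Nf=+\infty$ almost everywhere;
\item a measurable $g\colon\T\to[0,1]$ with $\int g<\varepsilon$,
$\norm{g-S_Ng}_p\ll\omega(N)$, and $\limsup_NA_Ng\ge1/2$ almost everywhere;
\item an open set $E$ with $|E|<\varepsilon$,
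$\norm{\1_E-S_N\1_E}_p\ll\omega(N)+N^{-1/(2p)}$, and $\limsup_NA_N\1_E=1$ almost
everywhere.
\end{enumerate}
\end{theorem}

The first sequence has all its ratios in $\{2,6\}$.  Part (a) with $p=2$ and
$\omega(N)=(\log\log N)^{-1/2}$ for large $N$ is the main theorem of \cite{Ho}.
Part (c) shows that the small sets of \cite[Theorem~1.3]{Ho} can be taken to
obey the same tail bound.

To state the results in terms of coefficients, define for real $x\ge16$
\begin{equation}\label{eq:W}
 W(x)=W_\beta(x)=
 \begin{cases}
  \log\log x,&\beta<1,\\[2pt]
  (\log x/\log\log x)^{2/3},&\beta\ge1,
 \end{cases}
\end{equation}
and put $W(x)=W(16)$ for $1\le x<16$.  Let $\Omega(m)$ be the number of prime
factors of $m$, counted with multiplicity.

\begin{theorem}[Optimal weights]\label{thm:weights}
Let $0\le\beta\le\infty$, and let $w$ be a positive nondecreasing sequence.  The
condition
\[
 \sum_{m\ne0}|\widehat f(m)|^2w(|m|)<\infty
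\]
implies \eqref{eq:slln} for all $f\in L^2(\T)$ and all $(n_j)\in\cG_\beta$ if and
only if $w\gg W_\beta$.  Moreover, \eqref{eq:slln} holds along every increasing
sequence if $f\in L^2(\T)$ and
$\sum_{m\ne0}|\widehat f(m)|^2\,\Omega(|m|)^{2/3}<\infty$.
\end{theorem}

\subsection{Overview of the proofs}

The quantity $W(M)$ counts the dyadic scales of $N$ on which a trigonometric
polynomial of degree $M$ can keep its averages large.  We bound this count from
above and from below.

\medskip\noindent\emph{Convergence.}
For mean-zero polynomials of degree at most $M$ we prove
\[
 \norm{A_Nf}_2\ll N^{-\gamma/W(M)}\norm f_2
\]
with some $\gamma>0$.  Summing this over frequency blocks and over dyadic ranges
of $N$ gives the positive results.

\medskip\noindent\emph{Divergence.}
Take a finite set $\cM\subset[1,M]$ of integers and a short arc $I$, and consider
the set of $z$ such that $mz\in I$ for some $m\in\cM$.  If $h/n_j\in\cM$ for most
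$j\le N$, then the single event $hx\in I$ sends most of $n_1x,\dots,n_Nx$ into
this set.  The set costs measure $|\cM||I|$, and each such $h$ offers a chance
$|I|$ of success.  We place $I$ at random, which makes these chances pairwise
independent for any choice of integers.  What remains is combinatorial: to find
$\cM$ with about $W(M)|\cM|$ such integers $h$.

\medskip\noindent\emph{The exponent $2/3$.}
Identify an integer with its vector of prime exponents.  The $2^r$ squarefree
products of the first $r$ primes then act as the shifts $\{0,1\}^r$.  A product
of sine arches on a box of side $L$ is moved a distance $O(\sqrt r/L)$ in $\ell^2$
by any of these shifts.  So a side of order $\sqrt r$ is enough for near
invariance, and the integers in such a box have logarithm $O(r^{3/2}\log r)$.
Solving $\log M=r^{3/2}\log r$ gives $r\asymp(\log M/\log\log M)^{2/3}$.  A
weighted form of Young's inequality, Proposition~\ref{prop:young}, shows that no
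other arrangement does better.

\medskip\noindent\emph{Relation to earlier work.}
For $\beta<1$, the convergence half is a careful summation of the classical
almost-orthogonality estimate, and we claim little novelty for it.  Building a
counterexample in stages, with one rare event counted along a long run of
dilates, follows Marstrand \cite{Marstrand} and Ho \cite{Ho}.  The passage to a
counting problem is a quantitative form of Calder\'on's transference
\cite{Calderon}; compare Quas and Wierdl \cite{QW}, who determine the maximal
growth rate of such sums.  The random centre is the device behind the doubly
metric theorem on inhomogeneous approximation \cite[Chapter~VII]{Cassels}.
Products of sines and their level sets were used for isoperimetric problems on
tori in \cite{KORW,AK}.  Proving a weighted inequality one prime at a time is
familiar from Dirichlet series, as in \cite{Helson}.

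\medskip\noindent\emph{Organization and conventions.}
Section~\ref{sec:mean} proves the norm estimates, and Section~\ref{sec:conv}
deduces convergence.  Section~\ref{sec:div} reduces divergence to a counting
property, which is verified for the two sequences in
Sections~\ref{sec:lac} and~\ref{sec:general}.  Section~\ref{sec:proofs} completes
the proofs, and Section~\ref{sec:questions} lists what remains open.

For real $x\ge1$ we write $S_x=S_{\lfloor x\rfloor}$ and
$\omega(x)=\omega(\lfloor x\rfloor)$.  The function $W$ is continuous and
increasing on $[16,\infty)$, with $1<W(16)<2$.  Define $M_k$ for $k\ge1$ by
\[
 W(M_k)=2^k.
\]
Since $W(x)\le\log x$ for $x\ge16$, we have $M_k\ge\exp(2^k)$.  Differentiating
$W$ shows that condition (i) of Theorem~\ref{thm:main} says
$\int_1^\infty\omega^p\,dW<\infty$.  By monotonicity this is equivalent to
\begin{equation}\label{eq:condensed}
 \sum_{k\ge1}2^k\omega(M_k)^p<\infty.
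\end{equation}
We use M.~Riesz's theorem that the operators $S_N$ are uniformly bounded on
$L^p(\T)$ for $1<p<\infty$.  In particular,
\begin{equation}\label{eq:riesz}
 \norm{f-S_Nf}_p\ll_p\norm{f-P}_p
\end{equation}
for every trigonometric polynomial $P$ of degree at most $N$.

\section{Norm estimates}\label{sec:mean}

A unit vector on the half-line whose mass is close to the origin cannot be close
to many of its translates.  The first lemma makes this precise.

\begin{lemma}[Autocorrelation on a half-line]\label{lem:auto}
Let $c\colon\Z\to[0,\infty)$ be finitely supported and zero on the negative
integers, with $\norm c_2=1$.  Put
\[
 L=\sum_uu\,c(u)^2,\qquad R(v)=\sum_uc(u)c(u+v).
\]
Then, for every real $\lambda\ge2$,
\[
 \sum_{v\in\Z}R(v)^\lambda\le1+\frac{24L}{\sqrt\lambda}.
\]
\end{lemma}

\begin{proof}
The function $R$ is even and $R(0)=1$.  For $v\ge1$, Cauchy--Schwarz gives
\[
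 R(v)^2\le\sum_{u\ge v}c(u)^2\le\frac Lv.
\]
Hence $\sum_{v\ge1}R(v)^2\le L$, and $R(v)\le1/2$ when $v\ge4L$.  It follows that
\[
 \sum_{v>4L}R(v)^\lambda\le2^{2-\lambda}L\le\frac{\sqrt2\,L}{\sqrt\lambda}.
\]
Now let $1\le v\le4L$, and put $J=\lceil4L/v\rceil\le8L/v$.  Writing $\tau_v$ for
translation by $v$, we have $\norm{c-\tau_vc}_2^2=2-2R(v)$.  Since
$R(Jv)\le1/2$,
\[
 1\le\norm{c-\tau_{Jv}c}_2\le J\norm{c-\tau_vc}_2.
\]
Therefore $R(v)\le1-v^2/(128L^2)$, and
\[
 \sum_{1\le v\le4L}R(v)^\lambda
 \le\int_0^\infty e^{-\lambda v^2/(128L^2)}\,dv
 =\frac{\sqrt{32\pi}\,L}{\sqrt\lambda}.
\]
The lemma follows because $\sqrt2+\sqrt{32\pi}<12$.
\end{proof}

The leading term in Lemma~\ref{lem:auto} is exactly $1$.  This allows us to apply
it at every prime without loss.

\begin{proposition}[Weighted Young inequality]\label{prop:young}
Let $\lambda\ge2$, and define $\alpha$ by $2/\alpha=2-1/\lambda$.  Let $\cQ$ be a
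finite, possibly empty, set of primes, and let $\Omega_\cQ(m)$ count with
multiplicity the prime factors of $m$ outside $\cQ$.  Let
$g,c\colon\N\to\mathbb C$ be finitely supported.  Suppose that each prime of
$\cQ$ has exponent at most $K$ in every $m$ with $c(m)\ne0$.  Then the Dirichlet
convolution $g*c$ satisfies
\[
 \norm{g*c}_2^2\le(2K+1)^{|\cQ|/\lambda}\norm g_\alpha^2
 \sum_m|c(m)|^2\exp\bigl(24\lambda^{-3/2}\Omega_\cQ(m)\bigr).
\]
\end{proposition}

\begin{proof}
We may assume $g,c\ge0$.  Passing to exponent vectors turns Dirichlet convolution
into ordinary convolution on $\Z_{\ge0}^d$ for some finite $d$.

First let $d=1$ and $\norm c_2=1$.  Young's inequality gives
\[
 \norm{g*c}_2^2=\sum_{a,b}g(a)g(b)R(a-b)\le\norm g_\alpha^2\norm R_\lambda.
\]
By Lemma~\ref{lem:auto} and Jensen's inequality,
\[
 \norm R_\lambda\le\exp(24\lambda^{-3/2}L)
 \le\sum_uc(u)^2\exp(24\lambda^{-3/2}u).
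\]
If $c$ is supported in $[0,K]$, we also have
$\norm R_\lambda\le(2K+1)^{1/\lambda}$.  By homogeneity, each coordinate
therefore carries an inequality
\begin{equation}\label{eq:tensor}
 \norm{g*c}_2\le\norm g_\alpha\norm{wc}_2.
\end{equation}
Here $w(u)=\exp(12\lambda^{-3/2}u)$ for a prime outside $\cQ$.  For a prime in
$\cQ$ we take $w(u)=(2K+1)^{1/(2\lambda)}$ and require $c$ to be supported in
$[0,K]$.

Suppose that \eqref{eq:tensor} holds in the first $d-1$ coordinates with weight
$w'$, and in the last with weight $w''$.  Put $G(a)=\norm{g(\cdot,a)}_\alpha$ and
$C(u)=\norm{w'c(\cdot,u)}_2$.  The triangle inequality gives
\[
 \norm{(g*c)(\cdot,n)}_2\le\sum_a\norm{g(\cdot,a)*c(\cdot,n-a)}_2\le(G*C)(n).
\]
Thus $\norm{g*c}_2\le\norm G_\alpha\norm{w''C}_2$, which is \eqref{eq:tensor} with
weight $w'\otimes w''$.  Induction on $d$ finishes the proof.
\end{proof}

Let $f$ be a mean-zero trigonometric polynomial, and let
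$g=N^{-1}\1_{\{n_1,\dots,n_N\}}$.  At positive frequencies the Fourier
coefficients of $A_Nf$ are $g*\widehat f$, and negative frequencies behave in the
same way.  Since $\norm g_\alpha^2=N^{-1/\lambda}$, we obtain for every increasing
sequence
\begin{equation}\label{eq:young-average}
 \norm{A_Nf}_2^2\le N^{-1/\lambda}(2K+1)^{|\cQ|/\lambda}
 \sum_{m\ne0}|\widehat f(m)|^2e^{24\lambda^{-3/2}\Omega_\cQ(|m|)},
\end{equation}
provided that the primes of $\cQ$ have exponent at most $K$ in the frequencies
of $f$.

\begin{proposition}[Decay for one polynomial]\label{prop:decay}
Let $(n_j)\in\cG_\beta$ and $1<p<\infty$.  There are $C,\gamma>0$ such that
\[
 \norm{A_Nf}_p\le CN^{-\gamma/W(M)}\norm f_p
\]
for all $N\ge1$, all $M\ge16$, and all mean-zero trigonometric polynomials $f$ of
degree at most $M$.
\end{proposition}

\begin{proof}
We begin with $p=2$.  If $\beta\ge1$, apply \eqref{eq:young-average} with
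$\lambda=2W(M)$, $K=\log_2M$, and $\cQ$ the set of primes up to $\sqrt{\log M}$.
For $1\le m\le M$,
\[
 \Omega_\cQ(m)\le\frac{2\log M}{\log\log M}\le\lambda^{3/2}.
\]
Also $|\cQ|\log(2K+1)\ll\sqrt{\log M}\log\log M\ll\lambda$.  Hence
$\norm{A_Nf}_2^2\ll N^{-1/\lambda}\norm f_2^2$.

If $\beta<1$, then $\log(n_j/n_i)\gg(j-i)N^{-\beta}$ for $i<j\le N$.  The
functions $f(n_i\cdot)$ and $f(n_j\cdot)$ are orthogonal once $n_j/n_i>M$.  So
each of the $N$ dilates is orthogonal to all but $O(N^\beta\log M)$ of them, and
\[
 \norm{A_Nf}_2^2\ll\min(1,N^{\beta-1}\log M)\norm f_2^2
 \le(N^{\beta-1}\log M)^{1/W(M)}\norm f_2^2.
\]
This is the claim, since $(\log M)^{1/W(M)}=e$.

For general $p$, consider the operator $f\mapsto A_N(S_Mf-\int f)$.  It has norm
$O_q(1)$ on every $L^q$ with $1<q<\infty$.  Riesz--Thorin interpolation with the
$L^2$ bound gives the result, with a smaller $\gamma$.
\end{proof}

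\section{Convergence}\label{sec:conv}

\begin{lemma}[Summation over scales]\label{lem:scales}
Let $1<p<\infty$, and let $f=\sum_{i\ge1}f_i$ in $L^p(\T)$, where
$\sum_i2^i\norm{f_i}_p^p<\infty$.  Suppose that, for some $C,\gamma>0$,
\[
 \norm{A_Nf_i}_p\le CN^{-\gamma/2^i}\norm{f_i}_p\qquad(i,N\ge1).
\]
Then $A_Nf\to0$ almost everywhere.
\end{lemma}

\begin{proof}
We may assume $\gamma\le1$.  Write $A_k^*h=\max_{2^k\le N<2^{k+1}}|A_Nh|$.  Fix
$i$ and $k$, put $\delta=2^{-\gamma k/2^i}$, and let $J$ be the power of two with
$1/(2\delta)<J\le1/\delta$.  Divide the integers in $[2^k,2^{k+1})$ into $J$
intervals $I_u$ of equal length, with left endpoints $N_u$.  For $N\in I_u$,
\[
 |A_Nf_i(x)|\le|A_{N_u}f_i(x)|+2^{-k}\sum_{j\in I_u}|f_i(n_jx)|.
\]
The two terms have $L^p$ norms at most $C\delta\norm{f_i}_p$ and
$J^{-1}\norm{f_i}_p$.  Bounding the maximum over $u$ by an $\ell^p$ sum, we get
\[
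 \norm{A_k^*f_i}_p\le J^{1/p}(C\delta+J^{-1})\norm{f_i}_p
 \ll2^{-\gamma'k/2^i}\norm{f_i}_p,\qquad\gamma'=\gamma(1-1/p).
\]
Sum over $i$.  For each $l\ge0$ this gives
\[
 \Bigl(\sum_{2^l\le k<2^{l+1}}\norm{A_k^*f}_p^p\Bigr)^{1/p}
 \ll\sum_iH(l-i)\,2^{i/p}\norm{f_i}_p,
 \qquad H(u)=2^{u/p-\gamma'2^u}.
\]
Since $H\in\ell^1(\Z)$, Young's inequality yields
$\sum_{k\ge1}\norm{A_k^*f}_p^p\ll\sum_i2^i\norm{f_i}_p^p<\infty$.  Hence
$A_k^*f\to0$ almost everywhere.
\end{proof}

\begin{proposition}[Sufficient conditions]\label{prop:suff}
Let $(n_j)\in\cG_\beta$.  Each of the following implies \eqref{eq:slln}:
\begin{enumerate}[label=(\alph*)]
\item $1<p<\infty$, $f\in L^p$, $\norm{f-S_Nf}_p\ll\omega(N)$, and
\eqref{eq:condensed} holds;
\item $f\in L^2$ and $\sum_{m\ne0}|\widehat f(m)|^2W(|m|)<\infty$;
\item $f\in L^2$ and $\sum_{m\ne0}|\widehat f(m)|^2\Omega(|m|)^{2/3}<\infty$.
\end{enumerate}
\end{proposition}

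\begin{proof}
We may assume $\int f=0$.  For (a) and (b), take $f_1=S_{M_1}f$ and
$f_i=S_{M_i}f-S_{M_{i-1}}f$ for $i\ge2$.  Proposition~\ref{prop:decay} gives the
decay hypothesis of Lemma~\ref{lem:scales}.  The summability hypothesis holds in
case (a) because $\norm{f_i}_p\ll\omega(M_{i-1})$.  It holds in case (b) because
$W(|m|)>2^{i-1}$ at every frequency $m$ of $f_i$.

For (c), let $f_1$ carry the frequencies with $\Omega(|m|)^{2/3}\le2$.  For
$i\ge2$, let $f_i$ carry those with $2^{i-1}<\Omega(|m|)^{2/3}\le2^i$.  Apply
\eqref{eq:young-average} with $\cQ=\varnothing$ and $\lambda=2^i$ to the partial
sums of $f_i$, and pass to the limit.  This gives
$\norm{A_Nf_i}_2^2\le e^{24}N^{-1/2^i}\norm{f_i}_2^2$, so Lemma~\ref{lem:scales}
applies again.
\end{proof}

\section{From counting to divergence}\label{sec:div}

The counterexamples use only the following property of the sequence.

\begin{definition}\label{def:extremal}
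The sequence $(n_j)$ is \emph{extremal for $W$} if, for every integer $s\ge2$,
there is $0<c(s)\le1$ with the following property.  For all $M$ sufficiently
large in terms of $s$, there are nonempty finite sets $\cM,\cH\subset\N$ such that
\[
 \max\cM\le M,\qquad|\cH|\ge c(s)W(M)|\cM|,
\]
and for every $h\in\cH$ there is $N\ge s$ with
\begin{equation}\label{eq:witness}
 \#\{j\le N:h/n_j\in\cM\}\ge(1-1/s)N.
\end{equation}
\end{definition}

\begin{proposition}[Construction of counterexamples]\label{prop:transfer}
Suppose that $(n_j)$ is extremal for $W$ and that \eqref{eq:condensed} fails.  Then
conclusions (a), (b) and (c) of Theorem~\ref{thm:div} hold.
\end{proposition}

\begin{proof}
\emph{Dividing the budget.}
Put
\[
 \omega_k=\min\bigl(\omega(M_k),2^{-k/p}\bigr),\qquad
 \Delta_k=\omega_k-\omega_{k+1},\qquad a_k=2^k\Delta_k^p.
\]
Then $0\le a_k\le1$, $\omega_k=\sum_{l\ge0}\Delta_{k+l}$, and
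$\sum_k2^k\omega_k^p=\infty$.  Minkowski's inequality gives
\[
 \Bigl(\sum_k2^k\omega_k^p\Bigr)^{1/p}
 \le\sum_{l\ge0}2^{-l/p}\Bigl(\sum_ka_k\Bigr)^{1/p},
\]
so $\sum_ka_k=\infty$.

Choose integers $k_2<k_3<\cdots$, with $k_s\ge s$, such that
Definition~\ref{def:extremal} applies to $s$ and $M=M_k^{1/20}$ for all
$k\ge k_s$, and such that
\[
 \sum_{k_s\le k<k_{s+1}}a_k\ge\frac{s^p}{c(s)}.
\]
We take $k_2$ large in terms of $p$ and $\varepsilon$.  For $k_s\le k<k_{s+1}$ put
$s_k=s$, and let $\cM_k,\cH_k$ be the sets supplied by the definition.  Then
$s_k\le k$ and $s_k\to\infty$.  Since $W(M_k^{1/20})\gg2^k$, we have
$|\cH_k|\gg c(s_k)2^k|\cM_k|$.

We use only the stages in $\cK=\{k\ge k_2:a_k\ge2^{-k}\}$.  Below, all sums,
products and unions over stages are restricted to $\cK$.  For $k\in\cK$ set
\[
 \kappa_k=(\Delta_k/s_k)^p,\qquad\delta_k=\kappa_k/|\cM_k|.
\]
Then $4^{-k}k^{-p}\le\kappa_k\le2^{-k}$.  The omitted $a_k$ have a finite sum, so
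\begin{equation}\label{eq:chances}
 \sum_k|\cH_k|\delta_k\gg\sum_kc(s_k)s_k^{-p}a_k=\infty.
\end{equation}

\medskip\noindent\emph{Random centres.}
Let $x$ and $y_k$, $k\in\cK$, be independent and uniform on $\T$.  Write
$\norm\cdot_\T$ for the distance to the nearest integer.  The events
\[
 \norm{hx-y_k}_\T<\delta_k/2\qquad(k\in\cK,\ h\in\cH_k)
\]
have probabilities $\delta_k$, and they are pairwise independent.  For two
different stages this follows by conditioning on $x$.  Within one stage it holds
because, for $h\ne h'$, the map $(x,y)\mapsto(hx-y,h'x-y)$ is a surjective
endomorphism of $\T^2$ and so preserves Haar measure.

The second Borel--Cantelli lemma is valid for pairwise independent events
\cite{ER}.  By \eqref{eq:chances}, infinitely many of our events occur almost
surely.  By Fubini's theorem we can fix $(y_k)$ so that infinitely many occur for
almost every $x$.  Define the open sets
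\[
 E_k=\{z\in\T:\norm{mz-y_k}_\T<\delta_k/2\text{ for some }m\in\cM_k\}.
\]
Then $|E_k|\le\kappa_k$.  If $\norm{hx-y_k}_\T<\delta_k/2$ and $h/n_j\in\cM_k$,
then $n_jx\in E_k$.  Each $\cH_k$ is finite, so \eqref{eq:witness} shows that for
almost every $x$ there are infinitely many $k\in\cK$ with
\begin{equation}\label{eq:success}
 A_N\1_{E_k}(x)\ge1-1/s_k\qquad\text{for some }N\ge s_k.
\end{equation}

\medskip\noindent\emph{Polynomial blocks.}
Let $D_k=\lfloor1/(5\delta_k^2)\rfloor$.  The trigonometric polynomial
$\cos^{2D_k}(\pi z)$ has degree $D_k$ and integral $O(\delta_k)$.  For
$|z|\le\delta_k/2$ it is at least $1-D_k\pi^2\delta_k^2/4\ge1/2$.  Put
\[
 F_k(z)=1-\prod_{m\in\cM_k}\bigl(1-\cos^{2D_k}(\pi(mz-y_k))\bigr).
\]
Then $\frac12\1_{E_k}\le F_k\le1$ and $\int F_k\ll\kappa_k$.  Hence
\begin{equation}\label{eq:block-norm}
 \norm{F_k}_q\ll2^{-k/q}\quad(1\le q<\infty),\qquad
 s_k\norm{F_k}_p\ll\Delta_k.
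\end{equation}
Since $\sum_{m\in\cM_k}m\le M_k^{1/10}$, $M_k\ge\exp(2^k)$, and $k_2$ is large,
\[
 \deg F_k\le\delta_k^{-2}M_k^{1/10}\le16^kk^{2p}M_k^{1/5}\le M_k^{1/2}.
\]

\medskip\noindent\emph{The three examples.}
It suffices to check the tail bounds for $N\ge M_1$.  Given such an $N$, choose
$l$ with $M_l\le N<M_{l+1}$.  Then
\begin{equation}\label{eq:future}
 \sum_{k>l}\Delta_k\le\omega_{l+1}\le\omega(N).
\end{equation}

For (a), let $F=\sum_ks_kF_k$ and $f=F-\int F$.  By \eqref{eq:block-norm} the
series converges in every $L^q$ with $q<\infty$.  The terms with $k\le l$ have
degree at most $N$, so \eqref{eq:riesz}, \eqref{eq:block-norm} and
\eqref{eq:future} give $\norm{f-S_Nf}_p\ll\omega(N)$.  Since
$F\ge\frac12s_k\1_{E_k}$ for every $k\in\cK$, \eqref{eq:success} gives
$\limsup_NA_Nf=+\infty$ almost everywhere.

For (b), let $g=1-\prod_k(1-F_k)$.  Then $0\le g\le1$, and
$\int g\ll2^{-k_2}$ is less than $\varepsilon$ for large $k_2$.  Also
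$g\ge\frac12\1_{E_k}$ for every $k\in\cK$, so $\limsup_NA_Ng\ge1/2$ almost
everywhere.  The polynomial $g_l=1-\prod_{k\le l}(1-F_k)$ has degree at most
$lM_l^{1/2}\le N$, and $0\le g-g_l\le\sum_{k>l}F_k$.  The tail bound follows as
in (a).

For (c), let $E=\bigcup_kE_k$.  Then $|E|<\varepsilon$, and \eqref{eq:success}
gives $\limsup_NA_N\1_E=1$ almost everywhere.  With $U=\bigcup_{k\le l}E_k$, we
have
\[
 \norm{\1_E-\1_U}_p\le\sum_{k>l}\kappa_k^{1/p}\le\omega(N).
\]
The set $U$ is a union of at most $lM_l^{1/10}\ll N^{1/4}$ arcs, so
$\norm{\1_U-\1_U(\cdot+t)}_1\ll N^{1/4}|t|$.  The $N$th Fej\'er mean $P$ of $\1_U$
therefore satisfies $\norm{\1_U-P}_1\ll N^{-3/4}\log N\ll N^{-1/2}$.  As
$|\1_U-P|\le1$, it follows that $\norm{\1_U-P}_p\ll N^{-1/(2p)}$.  Now apply
\eqref{eq:riesz}.
\end{proof}

\section{The lacunary sequence}\label{sec:lac}

\begin{proposition}\label{prop:lac}
The sequence $n_j=2^j3^{\lfloor\log_2j\rfloor}$ is extremal for $\log\log x$.
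\end{proposition}

\begin{proof}
Fix $s\ge2$.  For large $M$, let $T$ be the largest integer with
$2^{2^{T+1}}3^s\le M$.  Then $T\ge2s$ and $T\gg\log\log M$.  Take
\begin{align*}
 \cM&=\{2^u3^v:0\le u<2^{T+1},\ 0\le v<s\},\\
 \cH&=\{2^u3^t:2^T\le u<2^{T+1},\ s\le t<T\}.
\end{align*}
Then $\max\cM\le M$ and $|\cH|/|\cM|=(T-s)/(2s)\ge T/(4s)$.  Given
$h=2^u3^t\in\cH$, put $N=2^{t+1}-1$, so that $s\le N<2^T$.  For
$2^{t-s+1}\le j\le N$ we have
\[
 h/n_j=2^{u-j}3^{t-\lfloor\log_2j\rfloor}\in\cM.
\]
There are $(1-2^{-s})2^{t+1}\ge(1-1/s)N$ such indices $j$.
\end{proof}

\begin{remark}[Powers of two]
The sequences in \cite{Ho} consist of powers of two, and an extremal sequence of
this kind also exists.  Put $e_0=0$, and $e_t=e_{t-1}+2\cdot4^T$ whenever $T$ is a
power of two and $T\le t<2T$.  Let $n_j=2^{m_j}$ with
$m_j=j+e_{\lfloor\log_2j\rfloor}$.  The proof above then works with
$d=2\cdot4^T$ and
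\[
 \cM=\{2^u:0\le u<sd\},\qquad
 \cH=\{2^{u+e_t}:d/2\le u<d,\ T+s\le t<2T\},
\]
where $T$ is the largest power of two with $2^{sd}\le M$.

The gaps $m_{j+1}-m_j$ must be unbounded in any such example.  Indeed, if
$m_j\ll j$, then $\sup_N|A_Nf|$ is dominated by a multiple of the ergodic maximal
function of $|f|$ for the doubling map.  The maximal ergodic theorem and Weyl's
theorem then give \eqref{eq:slln} for every $f\in L^1(\T)$.
\end{remark}

\section{The sequence with gaps \texorpdfstring{$1+c/j$}{1+c/j}}\label{sec:general}

For $\cG_\infty$ one could use the squarefree products of small primes described
in the introduction.  To reach $\cG_1$ we need products whose logarithms are well
separated.  We obtain them by admitting larger generators, but so few of them
that the exponent $2/3$ is unaffected.  A \emph{subset product} of a list
$q_1,\dots,q_r$ is a number $\prod_{i\in I}q_i$ with $I\subset\{1,\dots,r\}$.

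\begin{lemma}[Separated products]\label{lem:separated}
For every sufficiently large integer $X$ there are odd positive integers
$q_1,\dots,q_r$, not necessarily distinct, with
\[
 r\ll\log X,\qquad\log q_i\ll\frac{\log X\log\log X}{i},
\]
that have at least $X/48$ subset products whose logarithms are pairwise at least
$1/X$ apart.  The implied constants are absolute.
\end{lemma}

\begin{proof}
To a list of integers attach the set $S\subset\R$ formed by the intervals
$[\log a,\log a+1/X)$, where $a$ runs over its subset products.  The empty list
has $|S|=1/X$, and appending $q$ replaces $S$ by $S\cup(S+\log q)$.  Call $q$
\emph{useful} if this multiplies $|S|$ by more than $3/2$.

Let $k\ge1$, let $\cP$ be a nonempty set of positive integers not exceeding
$X^{1/k}$, and let $\mu$ be the distribution of $\log q$ for $q$ uniform in $\cP$.
Suppose that every atom of $\mu^{*k}$ has mass at most $\eta$.  We claim that if
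no $q\in\cP$ is useful, then
\begin{equation}\label{eq:no-useful}
 |S|\ge\frac{4^{-k}}{2X\eta}.
\end{equation}
Indeed, in that case $\langle\1_S*\mu,\1_S\rangle\ge|S|/2$.  By Plancherel's
theorem, $|\widehat\mu|$ has mean at least $1/2$ with respect to the probability
density $|\widehat{\1_S}|^2/|S|$.  Jensen's inequality then gives
\[
 4^{-k}|S|\le\norm{\1_S*\mu^{*k}}_2^2\le|S|\sup_x\mu^{*k}(x-S).
\]
The atoms of $\mu^{*k}$ are logarithms of integers in $[1,X]$, so they are more
than $1/X$ apart.  Each component of $S$ has length at least $1/X$.  Hence $x-S$
contains at most $2X|S|$ atoms, and \eqref{eq:no-useful} follows.

Put $B=8\log X$ and $k_0=\lceil\log X/\log B\rceil$.  For $1\le k\le k_0$, let
$\cP$ be the set of odd primes up to $X^{1/k}$.  For large $X$ we have
$X^{1/k}\ge\sqrt B$, so the prime number theorem gives
$|\cP|\ge kX^{1/k}/(2\log X)$.  By unique factorization we may take
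$\eta=k!/|\cP|^k\le(2\log X)^k/X$.  Thus
\begin{itemize}
\item if $|S|<\frac12B^{-k}$, some odd prime $q\le X^{1/k}$ is useful.
\end{itemize}
Taking instead $k=1$ and all odd integers up to $X$, we may use $\eta=2/X$.  Thus
\begin{itemize}
\item if $|S|<1/16$, some odd integer $q\le X$ is useful.
\end{itemize}

Start with the empty list, for which $|S|\ge B^{-k_0}$, and perform rounds
$k=k_0,\dots,1,0$.  In round $k\ge1$, append useful odd primes $q\le X^{1/k}$ until
$|S|\ge\frac12B^{-k}$.  In round $0$, append useful odd integers $q\le X$ until
$|S|\ge1/16$.  No round has to enlarge $S$ by a factor greater than $B$, so each
appends $O(\log B)$ integers.

Number the list in reverse order of construction.  An integer $q_i$ from round
$k$ has $i\ll(k+1)\log B$ and $\log q_i\le2\log X/(k+1)$.  This gives the bounds on
$r$ and on $\log q_i$.  Finally, take a maximal family of subset products whose
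logarithms are pairwise at least $1/X$ apart.  If it has $n$ members, then $S$ is
covered by $n$ intervals of length $3/X$.  Hence $n\ge X/48$.
\end{proof}

\begin{lemma}[An almost invariant set]\label{lem:folner}
Let $q_1,\dots,q_r$ be positive integers, and let $\nu$ be a probability measure on
their subset products.  Let $L_1,\dots,L_r\ge2$ be integers, and put
$\theta=2\pi(\sum_iL_i^{-2})^{1/2}$.  There is a nonempty set $\cB$ of integers of
the form $\prod_iq_i^{u_i}$, with $0\le u_i\le L_i$, such that
\[
 \sum_a\nu(a)\,|\cB\setminus a\cB|\le\theta|\cB|.
\]
\end{lemma}

\begin{proof}
Let $\phi_i(u)=\sqrt{2/L_i}\sin(\pi u/L_i)$ for integers $0\le u\le L_i$, and
$\phi_i(u)=0$ otherwise.  Then $\norm{\phi_i}_2=1$ and
$\sum_u\phi_i(u)\phi_i(u+1)=\cos(\pi/L_i)$.  For
$\Phi=\phi_1\otimes\dots\otimes\phi_r$ and $e\in\{0,1\}^r$,
\[
 \norm{\Phi-\tau_e\Phi}_2^2=2-2\prod_{i:e_i=1}\cos(\pi/L_i)
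 \le\pi^2\sum_iL_i^{-2}.
\]
By Cauchy--Schwarz, $\norm{\Phi^2-\tau_e\Phi^2}_1\le\theta$.  Let $\rho$ be the
image of the probability measure $\Phi^2$ under $u\mapsto\prod_iq_i^{u_i}$,
extended by zero to the positive rationals.  Taking images does not increase
$\ell^1$ distances, so $\sum_g|\rho(g)-\rho(g/a)|\le\theta$ for every subset
product $a$.  The level sets $\cB_z=\{g:\rho(g)>z\}$ therefore satisfy
\[
 \int_0^\infty\sum_a\nu(a)\,|\cB_z\setminus a\cB_z|\,dz
 \le\theta=\theta\int_0^\infty|\cB_z|\,dz.
\]
Some nonempty $\cB_z$ has the required property.
\end{proof}

\noindent\emph{The sequence.}
Fix a large power of two $T_0$.  For each power of two $T\ge T_0$, apply
Lemma~\ref{lem:separated} with $X=48\cdot4^T$.  We get odd integers
$q_1,\dots,q_r$, depending on $T$, with
\begin{equation}\label{eq:generators}
 r\ll T,\qquad\log q_i\ll\frac{T\log T}{i},
\end{equation}
and $4^T$ subset products with $1/X$-separated logarithms.  For $T\le t<2T$, list
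these products in increasing order and let $\mathcal D_t$ consist of every
$2^{2T-t}$th one.  Then $|\mathcal D_t|=2^t$, and the logarithms of its members
are at least $2^{-t}/48$ apart.  Put
\[
 R_T=2q_1\cdots q_r,\qquad b_{T_0}=2^{T_0},\qquad
 b_{t+1}=R_Tb_t\quad(T\le t<2T).
\]
The exact power of two dividing $b_t$ is $2^t$.

Let $n_j=j$ for $j<2^{T_0}$.  For $t\ge T_0$, let the terms $n_j$ with
$2^t\le j<2^{t+1}$ be the members of $b_t\mathcal D_t$ in increasing order.  Since
$b_t\mathcal D_t\subset[b_t,b_{t+1}/2]$, we have $n_{j+1}/n_j\ge1+1/(48j)$ for
every $j$.

\begin{proposition}\label{prop:general}
This sequence is extremal for $(\log x/\log\log x)^{2/3}$.
\end{proposition}

\begin{proof}
Fix $s\ge2$, and let $T\ge\max(T_0,2s)$ be a power of two.  For $T+s\le t<2T$ put
\[
 J_t=\{j:2^{t-s+1}\le j<2^{t+1}\}.
\]
For $j\in J_t$, write $n_j=b_{\lfloor\log_2j\rfloor}a_j$.  Then $a_j$ is a subset
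product of the list attached to $T$, and
\begin{equation}\label{eq:ratio}
 b_t/n_j=R_T^v/a_j\qquad\text{for some }0\le v<s.
\end{equation}
Choose $t$ uniformly in the above range and then $j$ uniformly in $J_t$, and let
$\nu$ be the distribution of $a_j$.

Take $L_i=\lceil K(Ti)^{1/4}\rceil$.  Since $\sum_{i\le r}(Ti)^{-1/2}\ll1$, we can
choose $K\ge2$, depending only on $s$, so that $\theta\le2^{-s-1}$ in
Lemma~\ref{lem:folner}.  Let $\cB$ be the resulting set of odd integers, and put
\[
 \cM=\{R_T^vg:0\le v<s,\ g\in\cB\}.
\]
By \eqref{eq:generators},
\[
 \log\max\cM\le s\log R_T+\sum_iL_i\log q_i
 \ll_sT(\log T)^2+T^{5/4}\log T\sum_{i\le r}i^{-3/4}.
\]
Thus $\log\max\cM\le C(s)T^{3/2}\log T$ for some constant $C(s)$.

Call a pair $(t,g)$, with $T+s\le t<2T$ and $g\in\cB$, \emph{good} if
$g/a_j\in\cB$ for at least $(1-2^{-s})|J_t|$ indices $j\in J_t$.  Averaged over all
pairs, the proportion of indices for which $g/a_j\notin\cB$ is at most $2^{-s-1}$.
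By Markov's inequality, at least half of the pairs are good.  Let
\[
 \cH=\{b_tg:(t,g)\text{ is good}\}.
\]
The power of two in $b_tg$ determines $t$, so distinct pairs give distinct
integers.  Hence
\[
 |\cH|\ge\frac{(T-s)|\cB|}{2}\ge\frac{T}{4s}|\cM|.
\]
For $h=b_tg\in\cH$, take $N=2^{t+1}-1\ge s$.  By \eqref{eq:ratio}, the number of
$j\le N$ with $h/n_j\in\cM$ is at least
\[
 (1-2^{-s})|J_t|\ge(1-2^{-s})^2N\ge(1-1/s)N.
\]
Finally, given a large $M$, let $T$ be the largest power of two with
$C(s)T^{3/2}\log T\le\log M$.  Then $\max\cM\le M$ and
$T\gg_s(\log M/\log\log M)^{2/3}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
The two sequences are extremal by Propositions~\ref{prop:lac}
and~\ref{prop:general}.  In each case the hypothesis on $\omega$ says that
\eqref{eq:condensed} fails for the corresponding $W$.  Apply
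Proposition~\ref{prop:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:suff}(a) shows that (i) implies (ii), and (ii) contains
(iii).  If (i) fails, Theorem~\ref{thm:div}(b) contradicts (iii).  Here we use
that the first sequence lies in $\cG_\beta$ for every $\beta$, and the second for
every $\beta\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
The sufficiency statements are parts (b) and (c) of Proposition~\ref{prop:suff}.
Suppose that $\liminf w/W=0$.  Choose integers $N_1<N_2<\cdots$ with
$W(N_i)\ge2^i$ and $w(N_i)\le2^{-i}W(N_i)$, and define a modulus by
\[
 \omega(N)^2=\sum_{i:N_i>N}\frac1{W(N_i)}.
\]
Then $\int_1^\infty\omega^2\,dW=\sum_i(1-W(1)/W(N_i))=\infty$.  By
Theorem~\ref{thm:main}, the strong law fails for some sequence in $\cG_\beta$ and
some bounded $f$ with $\norm{f-S_Nf}_2\ll\omega(N)$.  For this function,
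\begin{align*}
 \sum_{m\ne0}|\widehat f(m)|^2w(|m|)
 &\le w(1)\norm f_2^2+\sum_{N\ge1}\bigl(w(N+1)-w(N)\bigr)\norm{f-S_Nf}_2^2\\
 &\ll1+\sum_i\frac{w(N_i)}{W(N_i)}<\infty.\qedhere
\end{align*}
\end{proof}

\section{Further questions}\label{sec:questions}

The optimal weight jumps at $\beta=1$.  We have not determined it for the finer
gap conditions $n_{j+1}/n_j\ge1+\Gamma(j)/j$ in which $\Gamma$ tends to infinity
more slowly than every power of $j$.  One may also restrict growth from above.
The sequence of Section~\ref{sec:general} grows faster than any polynomial, and
we do not know the optimal weight for sequences with $n_j\ll j^C$.

The endpoint $p=1$ is not covered.  Both the interpolation in
Proposition~\ref{prop:decay} and the maximal estimate in Lemma~\ref{lem:scales}
lose their gain there.

Finally, our theorems concern classes of sequences, and an individual sequence
may behave better than its class.  Guo and Zhang \cite{GZ} show that
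\eqref{eq:slln} fails for some bounded function when $n_j=2^j+1$.  It would be
interesting to know whether such natural sequences are extremal in the sense of
Definition~\ref{def:extremal}.

\end{document}
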